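\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{art}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Lcal}{{\mathscr L}}
\newcommand{\Ucal}{{\mathscr U}}
\newcommand{\Xcal}{{\mathscr X}}
\newcommand{\Ycal}{{\mathscr Y}}
\newcommand{\Zcal}{{\mathscr Z}}
\newcommand{\Xan}{{X^{\rm an}}}
\newcommand{\Lan}{{L^{\rm an}}}
\newcommand{\Xdiv}{{X^{\rm div}}}
\newcommand{\kcirc}{{K^\circ}}
\newcommand{\ktilde}{{\tilde K}}
\newcommand{\metr}{{\|\hspace{1ex}\|}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
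\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{On pointwise limits of semipositive model metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gubler and Martin proved that a model metric on a line bundle over a proper scheme is semipositive if it is a limit of semipositive model metrics at all divisorial points. We give a short proof of their theorem, for every proper scheme over every non-archimedean field and for real $(1,1)$-forms. The method is to add a test function and to examine a point where the maximum is attained. It bounds the degree of a vertical curve from below in terms of finitely many divisorial points.

\bigskip

\noindent
MSC: Primary 14G40; Secondary 14G22
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In Arakelov theory, a line bundle carries hermitian metrics at the archimedean places and an integral model at the finite places. Zhang \cite{Zha95} treated both as metrics. At a finite place, the role of non-negative curvature is then played by nefness of the model.

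Let $K$ be a field which is complete for a non-trivial non-archimedean absolute value, and let $L$ be a line bundle on a proper $K$-scheme $X$. A line bundle $\Lcal$ which extends $L^{\otimes k}$, $k\geq 1$, to a proper flat model $\Xcal$ of $X$ over the valuation ring $\kcirc$ induces a metric $\metr_\Lcal^{1/k}$ on $\Lan$. These are the \emph{model metrics}. Such a metric is \emph{semipositive} if $\Lcal$ can be chosen with non-negative degree on all closed curves in the special fibre $\Xcal_s$. Different metrics live on different models, so it is not clear that this condition passes to limits. That it does is the main theorem of Gubler and Martin \cite[Theorems 1.3 and 5.5]{GM19}.

\begin{thm}\label{main}
Let $\metr$ be a model metric on $\Lan$. If a net of semipositive model metrics on $\Lan$ converges to $\metr$ at every divisorial point of $\Xan$, then $\metr$ is semipositive.
\end{thm}

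Boucksom, Favre and Jonsson \cite[Theorem 5.11]{BFJ16} first obtained this with multiplier ideals, for smooth projective $X$ and discretely valued $K$ of residue characteristic zero. The proof in \cite{GM19} reduces to an ample line bundle on a projective variety over an algebraically closed field. It then controls the base ideals of the powers of $\Lcal$ on finite covers of $\Xcal$, and ends with a blowing up argument modelled on Goodman \cite[Proposition 8]{Goo69}. Its tools include formal GAGA, Kiehl's direct image theorem, the reduced fibre theorem and intersection theory over the possibly non-noetherian ring $\kcirc$. Analogous statements are known over trivially valued fields \cite[\S 4]{BJ22}, in K\"ahler geometry \cite[Theorem 4.1.5]{MP24} and for $b$-divisors \cite[Theorem 2.8]{DF22}.

A second approach is to lift vertical curves to the generic fibre. Gubler and K\"unnemann \cite{GK19} handled uniform limits in this way. By reduction to curves, Gubler and Rabinoff \cite[Theorem 5.6]{GR25a} proved a version for pointwise limits on good strictly analytic spaces. In \cite{GR25b}, they deduced a limit theorem for classically psh functions from a maximum principle which rests on Thuillier's potential theory. These results assume convergence at all points. This matters for the method, since a curve in a variety $X$ of dimension at least two contains no divisorial point of $\Xan$.

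Our proof works directly with the given $X$, $L$ and $K$. It uses no base ideals, no lifting of curves and none of the four tools listed above. The only analytic inputs are the surjectivity of the reduction map and the maximum modulus principle for affinoids. All intersection numbers are taken on varieties over the residue field. The outcome is the following estimate, which implies Theorem \ref{main}.

\begin{thm}\label{main estimate}
Let $\Xcal$ be a model of $X$ and let $C$ be a closed curve in $\Xcal_s$. There are a finite non-empty set $S$ of divisorial points and a constant $c\geq 0$ such that
\[
\deg_\Lcal(C)\geq -c\,\max_{S}\bigl|\log(\metr'/\metr_\Lcal)\bigr|
\]
for every line bundle $\Lcal$ on $\Xcal$ and every semipositive model metric $\metr'$ on $(\Lcal|_X)^{\rm an}$.
\end{thm}

The idea is borrowed from the proof that viscosity subsolutions are stable under limits \cite[\S 6]{CIL92}. We add a small multiple of a fixed test function $f$ to $-\log(\metr'/\metr_\Lcal)$. The sum has its maximum in a fixed finite set $S$ (Proposition \ref{maximum principle}), and $f$ is chosen to force this maximum over the generic point of $C$. A second derivative test at that point (Proposition \ref{second derivative}) gives the estimate.

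Two ingredients come from the earlier proofs. Proposition \ref{maximum principle} is a variant of \cite[Proposition 4.22]{GM19}, and we prove it by a local form of the argument for \cite[5.7]{BFJ16}. The device of blowing up $C$ and measuring its degree on a variety lying over it goes back to Goodman. It was proposed for this problem in \cite[Remark 5.13]{BFJ16} and used in \cite[Lemma 5.4]{GM19}; compare also \cite[\S 4]{BJ22}. No result of these papers is assumed below.

Section \ref{section models} states the standard facts that we quote, and Section \ref{section maxima} contains the two propositions. In Section \ref{section limits}, we prove both theorems in the more general setting of $\theta$-psh model functions. The one property of divisorial points that we need is proved in Appendix \ref{appendix}.

\subsection{Terminology}
The field $K$ and the proper $K$-scheme $X\neq\emptyset$ are fixed throughout. We do not assume that $X$ is reduced, irreducible or projective. The residue field of $K$ is denoted by $\ktilde$. For a $\kcirc$-algebra $A$, we write $A_K:=A\otimes_\kcirc K$. Curves and varieties are integral, and the closure of a point carries the reduced structure.

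\section{Models and model functions}\label{section models}

We fix the notation, which follows \cite{BFJ16} and \cite{GM19}, and list the facts which will be used without proof.

\begin{art}\label{reduction}
A \emph{model} is a proper flat $\kcirc$-scheme $\Xcal$ with generic fibre $X$. It is of finite presentation by \cite[Corollaire 3.4.7]{RG71}. A model $\Ycal$ \emph{dominates} $\Xcal$ if the identity of $X$ extends to a morphism $\Ycal\to\Xcal$. Any two models are dominated by a third, namely the schematic closure of the diagonal in their product.

Every model has a reduction map $\red_\Xcal\colon\Xan\to\Xcal_s$, and these maps are compatible with domination. For an affine open subset $\Ucal=\Spec(A)$ of $\Xcal$, the preimage of $\Ucal_s$ is the strictly affinoid domain
\[
W_\Ucal:=\{x\in\Spec(A_K)^{\rm an}\mid |a(x)|\leq 1\text{ for all }a\in A\},
\]
and $x\in W_\Ucal$ reduces to the prime ideal $\{a\in A\mid |a(x)|<1\}$. Thus an element $g$ of the local ring at $\red_\Xcal(x)$ satisfies $|g(x)|\leq 1$, with equality if and only if $g$ is a unit. We quote two facts.
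\begin{itemize}
\item[(a)] The map $\red_\Xcal$ is surjective (see \cite[Proposition 2.4.4]{Ber90} and \cite[\S 2]{GRW17}).
\item[(b)] If $\Ucal_s\neq\emptyset$, then $W_\Ucal$ has a finite subset on which every $|h|$, $h\in A_K$, attains its maximum over $W_\Ucal$ \cite[Corollary 2.4.5]{Ber90}. Some positive integral power of this maximum lies in $|K|$ \cite[Proposition 6.2.1/4]{BGR84}.
\end{itemize}
\end{art}

\begin{art}\label{blowing up}
A \emph{vertical ideal} on $\Xcal$ is a quasi-coherent ideal $\mathfrak a$ of finite type which contains a non-zero element of $\kcirc$. Its blowing up $\pi\colon\Ycal\to\Xcal$ is a model, called a \emph{vertical blowing up}. The exceptional divisor $F$ is given by $\mathfrak a\Ocal_\Ycal=\Ocal(-F)$, and $-F$ is $\pi$-ample. For any morphism of models $\pi\colon\Ycal\to\Xcal$, a $\Q$-Cartier divisor on $\Ycal$ is called \emph{$\pi$-nef} if it has non-negative degree on all closed curves in $\Ycal_s$ contracted by $\pi$. We quote three facts.
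\begin{itemize}
\item[(a)] Every closed subset of $\Xcal_s$ is the zero set of a vertical ideal, and vertical ideals on affine open subsets extend to $\Xcal$. This follows from \cite[Tags 01PG and 01PF]{Sta}, as the topological space of $\Xcal$ is noetherian.
\item[(b)] Every model is dominated by a vertical blowing up of $\Xcal$ (see \cite[Corollaire 5.7.12]{RG71} or \cite[Tag 081T]{Sta}).
\item[(c)] The sum of a $\pi$-nef and a $\pi$-ample Cartier divisor is $\pi$-ample. On the fibres over the closed points of $\Xcal_s$, this is Kleiman's criterion \cite{Kle66}. By \cite[Corollaire 9.6.4]{Gro66}, it then holds over an open subset containing these points, which is all of $\Xcal$ by properness.
\end{itemize}
\end{art}

\begin{art}\label{model functions}
A Cartier divisor $D$ on $\Xcal$ is \emph{vertical} if its support lies in $\Xcal_s$. For $x\in\Xan$, we then put $\varphi_D(x):=-\log|g(x)|$, where $g$ is an equation of $D$ at $\red_\Xcal(x)$. The definition extends linearly to vertical $\Q$-Cartier divisors and is invariant under pull-back to a dominating model. The functions $\varphi_D$ form the $\Q$-vector space $\Dcal(X)$ of \emph{model functions}. If $D$ is effective, then $\varphi_D\geq 0$ and
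\begin{equation}\label{support}
\varphi_D(x)>0\iff\red_\Xcal(x)\in\supp(D).
\end{equation}
\end{art}

The following converse is well known.

\begin{lem}\label{effective}
A vertical Cartier divisor $D$ on $\Xcal$ with $\varphi_D\geq0$ becomes effective on some model dominating $\Xcal$.
\end{lem}

\begin{proof}
Choose a non-zero $\rho\in\kcirc$ with $\rho\,\Ocal(-D)\subset\Ocal_\Xcal$, and let $\Ycal$ be the blowing up of $\rho\,\Ocal_\Xcal+\rho\,\Ocal(-D)$. Let $g$ be an equation of the pull-back of $D$ at a point $\zeta\in\Ycal_s$. The ideal $(\rho,\rho g)$ of the local ring $\Ocal_{\Ycal,\zeta}$ is principal, so it is generated by $\rho$ or by $\rho g$. Hence $g$ or $g^{-1}$ lies in $\Ocal_{\Ycal,\zeta}$. In the second case, pick $z\in\Xan$ reducing to $\zeta$. Then $|g^{-1}(z)|\geq1$, so $g^{-1}$ is a unit. In both cases, $g\in\Ocal_{\Ycal,\zeta}$.
\end{proof}

\begin{art}\label{forms}
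Let $N^1(\Xcal/\kcirc)$ be the quotient of $\Pic(\Xcal)\otimes\R$ by the span of the line bundles of degree zero on all closed curves in $\Xcal_s$. A class is \emph{nef} if its degree on each such curve is non-negative. Pull-backs of nef classes are nef. A \emph{closed $(1,1)$-form} is an element of $\varinjlim_\Xcal N^1(\Xcal/\kcirc)$, and it is \emph{semipositive} if it has a nef representative. We use the same letter for a class, its pull-backs and the form it defines.

We write $dd^c\varphi_D$ for the form defined by $D$. It depends only on the function $\varphi_D$: if $\varphi_D=0$, then Lemma \ref{effective}, applied to multiples of $D$ and $-D$, shows that $D$ pulls back to zero. For a closed $(1,1)$-form $\theta$, a model function $\varphi$ is \emph{$\theta$-psh} if $\theta+dd^c\varphi$ is semipositive. In other words, on a sufficiently large model we have $\varphi=\varphi_D$ with $\theta+D$ nef.
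\end{art}

\section{Maxima of plurisubharmonic model functions}\label{section maxima}

We first locate the maximum of a $\theta$-psh model function. Then we show that $\theta$ has a positivity property there.

\begin{art}\label{relatively nef}
We call a model function \emph{nef over $\Xcal$} if it equals $\varphi_D$ for a morphism of models $\pi\colon\Ycal\to\Xcal$ and a $\pi$-nef vertical $\Q$-Cartier divisor $D$ on $\Ycal$. By the projection formula, $\Ycal$ may be replaced by any dominating model. Hence these functions are stable under sums and positive rational multiples. A class $\theta\in N^1(\Xcal/\kcirc)$ has degree zero on the curves contracted by $\pi$, so every $\theta$-psh model function is nef over $\Xcal$.
\end{art}

We denote by $\Xdiv$ the set of divisorial points of $\Xan$ (see Appendix \ref{appendix}).

\begin{prop}\label{maximum principle}
For every model $\Xcal$, there is a finite set $S\subset\Xdiv$ such that every model function which is nef over $\Xcal$ attains its maximum over $\Xan$ at a point of $S$.
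\end{prop}

\begin{proof}
Cover $\Xcal_s$ by finitely many affine open subsets $\Ucal$ of $\Xcal$ which meet $\Xcal_s$. Let $S$ be the union of the finite sets $S_\Ucal\subset\Xdiv$ given by Lemma \ref{Shilov}.

Let $D$ be a $\pi$-nef vertical $\Q$-Cartier divisor on $\Ycal$. After scaling, $D$ is Cartier. By \ref{blowing up}(b), we may assume that $\pi$ is a vertical blowing up, with exceptional divisor $F$. For every integer $k\geq1$, the divisor $kD-F$ is $\pi$-ample by \ref{blowing up}(c). So for each $\Ucal=\Spec(A)$ in the covering, there is $m\geq1$ such that $\Ocal(m(kD-F))$ is generated over $\pi^{-1}(\Ucal)$ by finitely many sections. On the generic fibre, these sections are elements $h_1,\dots,h_r$ of $A_K$.

Let $z\in W_\Ucal$ and let $g$ be an equation of $m(kD-F)$ at $\red_\Ycal(z)$. All $gh_j$ are regular at this point and one of them is a unit, so $\max_j|(gh_j)(z)|=1$. This means that
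\[
m(k\varphi_D-\varphi_F)=\max_j\log|h_j|\quad\text{on }W_\Ucal.
\]
The right-hand side attains its maximum on $S_\Ucal$. As the $W_\Ucal$ cover $\Xan$, we get
\[
\varphi_D-\tfrac1k\varphi_F\leq\max_S\bigl(\varphi_D-\tfrac1k\varphi_F\bigr)\quad\text{on }\Xan.
\]
Letting $k\to\infty$ proves the claim.
\end{proof}

The next result replaces the fact that a smooth function has non-positive Hessian at a maximum. We use the classical intersection product of line bundles with cycles on proper schemes over $\ktilde$ \cite[Chapter 2]{Ful98}.

\begin{prop}\label{second derivative}
Let $\Ycal$ be a model, let $\alpha\in N^1(\Ycal/\kcirc)$ and let $\psi$ be an $\alpha$-psh model function which attains its maximum at $x\in\Xan$. Assume that the closure $V$ of $\red_\Ycal(x)$ has dimension $d\geq1$, and let $H$ be a very ample line bundle on $V$. Then
\[
\alpha\cdot H^{d-1}\cdot V\geq0.
\]
\end{prop}

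\begin{proof}
Write $\psi=\varphi_D$ with $\alpha+D$ nef on a model $\pi\colon\Zcal\to\Ycal$. We may multiply $\alpha$ and $\psi$ by a positive integer. So we may assume that $D$ is Cartier and, applying \ref{reduction}(b) to an equation of $-D$ near $\red_\Zcal(x)$, that $\psi(x)=-\log|\lambda|$ for some $\lambda\in K^\times$. The divisor $D':=\Div(\lambda)-D$ satisfies $\varphi_{D'}=\psi(x)-\psi\geq0$. By Lemma \ref{effective}, we may assume that $D'$ is effective. Since $\varphi_{D'}(x)=0$, its support does not contain $\red_\Zcal(x)$.

Let $\xi:=\red_\Ycal(x)$. Then $\pi^{-1}(\xi)\setminus\supp(D')$ is a non-empty scheme of finite type over the residue field of $\xi$. Pick a closed point of this scheme and let $V'$ be its closure in $\Zcal_s$. The map $V'\to V$ is generically finite of some degree $e\geq1$, and $D'$ restricts to an effective Cartier divisor on $V'$. Let $H'$ be the pull-back of $H$ to $V'$. As $D+D'$ is principal, the projection formula gives
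\[
e\,(\alpha\cdot H^{d-1}\cdot V)=(\alpha+D)\cdot H'^{\,d-1}\cdot V'+H'^{\,d-1}\cdot D'\cdot V'.
\]
The line bundle $H'$ is globally generated, so intersection with $H'$ preserves effective cycle classes. Hence the first summand is non-negative because $\alpha+D$ is nef, and the second because $D'\cdot V'$ is effective.
\end{proof}

\section{Semipositivity of pointwise limits}\label{section limits}

We now construct the test function and prove the estimate for real classes.

\begin{thm}\label{estimate}
Let $\Xcal$ be a model and let $C$ be a closed curve in $\Xcal_s$. There are a finite non-empty set $S\subset\Xdiv$ and a constant $c\geq0$ such that
\[
\theta\cdot C\geq-c\,\bigl(\max_S\varphi-\min_S\varphi\bigr)
\]
for every $\theta\in N^1(\Xcal/\kcirc)$ and every $\theta$-psh model function $\varphi$.
\end{thm}

\begin{proof}
\emph{Step 1: the set $S$ and the test function.}
Let $\Xcal'\to\Xcal$ be the blowing up of a vertical ideal with zero set $C$, and let $E$ be its exceptional divisor. Let $S$ be the set given by Proposition \ref{maximum principle} for $\Xcal'$. Let $T$ be the set of those $x\in S$ for which $\red_\Xcal(x)$ is the generic point $\eta$ of $C$.

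Let $P$ be the finite set of closed points of $C$ which lie in $\red_\Xcal(S)$. Choose a vertical ideal $\mathfrak b$ on $\Xcal$ with zero set $P$. Let $\Ycal\to\Xcal'$ be the blowing up of $\mathfrak b\Ocal_{\Xcal'}$, with exceptional divisor $F$. For an integer $N\geq1$, we view $G:=E-NF$ as a divisor on $\Ycal$ and put
\[
f:=\varphi_G=\varphi_E-N\varphi_F.
\]
This function is nef over $\Xcal'$, since $E$ comes from $\Xcal'$ and $-F$ is ample over $\Xcal'$.

By \eqref{support}, we have $f(z)=0$ if $\red_\Xcal(z)\notin C$, and $\varphi_F(z)>0$ if $\red_\Xcal(z)\in P$. As $S$ is finite, we can fix $N$ so large that
\begin{equation}\label{test function}
f\leq0\quad\text{on }S\setminus T.
\end{equation}
On the other hand, $f(z)=\varphi_E(z)>0$ if $\red_\Xcal(z)=\eta$, and such points $z$ exist by \ref{reduction}(a). Proposition \ref{maximum principle} therefore yields $M:=\max_Sf>0$. In particular, $T$ is not empty.

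\emph{Step 2: the constant $c$.}
For $x\in T$, let $V_x$ be the closure of $\red_\Ycal(x)$. It maps onto $C$. It is projective over $\ktilde$, because $C$ is projective and $\Ycal\to\Xcal$ is a composition of two vertical blowing ups. Fix a very ample line bundle $H_x$ on $V_x$ and consider the class of $1$-cycles
\[
Z_x:=H_x^{\dim V_x-1}\cdot V_x.
\]
Its push-forward to $C$ is $m_xC$, where $m_x>0$ is the $H_x$-degree of the generic fibre of $V_x\to C$. We put
\[
c:=\max_{x\in T}\frac{|G\cdot Z_x|}{m_xM}.
\]
So far, nothing depends on $\theta$ or $\varphi$.

\emph{Step 3: the estimate.}
Let $\varphi$ be $\theta$-psh. Take $\delta\in\Q$ with $\delta M>\max_S\varphi-\min_S\varphi$, and put $\psi:=\varphi+\delta f$. By \ref{relatively nef}, the function $\psi$ is nef over $\Xcal'$, so it attains its maximum over $\Xan$ at some $x\in S$. For $y\in S\setminus T$, inequality \eqref{test function} gives
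\[
\psi(y)\leq\max_S\varphi<\min_S\varphi+\delta M\leq\max_S\psi.
\]
Hence $x\in T$. Now $\psi$ is $\alpha$-psh for the class $\alpha:=\theta-\delta G$ on $\Ycal$, because $\alpha+dd^c\psi=\theta+dd^c\varphi$. Proposition \ref{second derivative} shows that
\[
0\leq\alpha\cdot Z_x=m_x(\theta\cdot C)-\delta\,(G\cdot Z_x),
\]
and so $\theta\cdot C\geq-c\,\delta M$. We conclude by letting $\delta M$ decrease to $\max_S\varphi-\min_S\varphi$.
\end{proof}

We deduce the theorem of Gubler and Martin in its general form \cite[Theorem 5.5]{GM19}.

\begin{thm}\label{closedness}
For every closed $(1,1)$-form $\theta$ on $X$, the $\theta$-psh model functions form a closed subset of $\Dcal(X)$ in the topology of pointwise convergence on $\Xdiv$.
\end{thm}

\begin{proof}
Let $(\varphi_i)$ be a net of $\theta$-psh model functions which converges to $\varphi\in\Dcal(X)$ pointwise on $\Xdiv$. Represent $\theta+dd^c\varphi$ by a class $\theta'\in N^1(\Xcal/\kcirc)$ on some model $\Xcal$. The functions $\varphi_i-\varphi$ are $\theta'$-psh and tend to zero uniformly on every finite subset of $\Xdiv$. By Theorem \ref{estimate}, we get $\theta'\cdot C\geq0$ for every closed curve $C$ in $\Xcal_s$. Thus $\theta'$ is nef, and $\varphi$ is $\theta$-psh.
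\end{proof}

\begin{proof}[Proof of Theorems \ref{main estimate} and \ref{main}]
Let $\Lcal$ and $\metr'$ be as in Theorem \ref{main estimate}. For some $l\geq1$, the $l$-th power of $\metr'$ is induced by a nef line bundle $\Lcal'$ on a model $\pi\colon\Ycal\to\Xcal$. The section $1$ of $\Ocal_X$ is a meromorphic section of $\Lcal'\otimes\pi^*\Lcal^{\otimes(-l)}$. Its divisor $D$ is vertical, and $-\log(\metr'/\metr_\Lcal)=\frac1l\varphi_D$. This function is therefore $\theta$-psh for the class $\theta$ of $\Lcal$. So Theorem \ref{estimate} gives Theorem \ref{main estimate}, with the constant doubled.

For Theorem \ref{main}, write $\metr^{\otimes k}=\metr_\Lcal$ with $\Lcal$ on a model $\Xcal$. We apply Theorem \ref{main estimate} to the $k$-th powers of the approximating metrics and pass to the limit. This gives $\deg_\Lcal(C)\geq0$ for every closed curve $C$ in $\Xcal_s$.
\end{proof}

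\appendix

\section{Shilov boundaries and divisorial points}\label{appendix}

\begin{definition}
A point of $\Xan$ is \emph{divisorial} if it reduces to the generic point of an irreducible component of the special fibre of some admissible formal model of $\Xan$ \cite[Definition A.1]{GM19}.
\end{definition}

Formal completion does not change the special fibre. Hence $x$ is divisorial as soon as $\red_\Ycal(x)$ is a generic point of $\Ycal_s$ for some model $\Ycal$ in the sense of \ref{reduction}. It is known that Shilov points of strictly affinoid domains are divisorial (compare \cite[\S 4]{Poi13} and \cite[Appendix A]{GM19}). Here is a direct proof, which uses only \ref{reduction} and \ref{blowing up}(a).

\begin{lem}\label{Shilov}
Let $\Ucal=\Spec(A)$ be an affine open subset of a model $\Xcal$ with $\Ucal_s\neq\emptyset$. There is a finite set $S_\Ucal\subset W_\Ucal\cap\Xdiv$ on which every $|h|$, $h\in A_K$, attains its maximum over $W_\Ucal$.
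\end{lem}

\begin{proof}
Let $S_\Ucal$ be minimal among the finite sets in \ref{reduction}(b), and let $x\in S_\Ucal$. We have to show that $x$ is divisorial. By minimality, there is $h\in A_K$ with $h(x)\neq0$ and $|h(y)|<|h(x)|$ for all $y\in S_\Ucal\setminus\{x\}$. Then $|h(x)|$ is the maximum of $|h|$ on $W_\Ucal$. By \ref{reduction}(b), we may replace $h$ by a scalar multiple of a power and assume that $|h(x)|=1$. For $b\in A_K$ and $z\in W_\Ucal$ with $|h(z)|=1$, we have $|b(z)|\leq\max_{S_\Ucal}|bh^n|$ for all $n\geq1$. Letting $n\to\infty$ gives
\begin{equation}\label{peak}
|b(z)|\leq|b(x)|.
\end{equation}

Write $h=a/\rho$ with $a\in A$ and a non-zero $\rho\in\kcirc$. Extend $(a,\rho)$ to a vertical ideal on $\Xcal$ and let $\Ycal$ be its blowing up. One of its charts is the spectrum of $A[h]\subset A_K$. Let $O$ be the open subset of the special fibre of this chart on which $h$ does not vanish. It contains $\red_\Ycal(x)$. By \ref{reduction}(a), every point of $O$ equals $\red_\Ycal(z)$ for some $z\in W_\Ucal$ with $|h(z)|=1$. By \eqref{peak}, the prime ideal $\red_\Ycal(x)$ of $A[h]$ is contained in $\red_\Ycal(z)$. So $\red_\Ycal(x)$ is dense in the open subset $O$ of $\Ycal_s$, and hence it is a generic point of $\Ycal_s$.
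\end{proof}

\end{document}
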